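\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\newcommand\cro[1]{\langle #1 \rangle}
\newcommand\xmin{|\xi|_{\min}}
\newcommand\xmax{|\xi|_{\max}}
\newcommand\wh{\widehat}

\begin{document}
\title[Strongly non resonant dispersive equations]{A short proof of unconditional well-posedness for strongly non resonant dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Molinet and Vento: on the line and on the torus, strongly non resonant perturbations of Burgers' equation with dispersion of order $\alpha+1\in[2,3]$ are unconditionally well-posed in $H^s$ for $s\ge 1-\frac\alpha2$, $(s,\alpha)\ne(\frac12,1)$. We integrate by parts in time once for a solution, and twice for a primitive of the difference of two solutions. No Bourgain space and no dyadic decomposition is used. Unconditional uniqueness in the excluded case follows from the same computation.
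\end{abstract}
\maketitle

\section{Introduction}

We consider the Cauchy problem for
\begin{equation}\label{eq}
u_t+Lu+uu_x=0 ,
\end{equation}
where $u$ is real-valued, $x$ belongs to $\K=\R$ or $\K=\T=\R/2\pi\Z$, and $L$ is a skew-adjoint Fourier multiplier of order $\alpha+1$. The model $L=\partial_xD_x^\alpha$ gives the Benjamin--Ono equation for $\alpha=1$ and the KdV equation for $\alpha=2$. The classical energy method solves \eqref{eq} in $H^s$, $s>3/2$, whatever the dispersion \cite{Kato,ABFS}. For KdV one goes much lower by a contraction in Bourgain's spaces \cite{Bo}, but on the line this route is closed when $\alpha<2$ \cite{MST}. Gauge transforms \cite{Tao,HIKK} and estimates on frequency dependent time intervals \cite{KT,Guo} were devised to get around this obstruction.

Molinet and Vento \cite{MV} found a third way, which only needs the size of the resonance function. It gives uniqueness in the whole class $L^\infty_TH^s$ for $s\ge1-\frac\alpha2$, $(s,\alpha)\neq(\frac12,1)$, and thus contains the $L^2$ uniqueness theorems for KdV of \cite{Zhou,BIT}. Their proof inserts Bourgain space bounds into a frequency localized energy inequality. It requires decompositions in frequency and modulation, a splitting of the time cut-off and, for $s\le1/2$, a sum of two Bourgain spaces. The later works \cite{MPV18,MT,MPV25,MZ} keep this frame and add Strichartz estimates, bilinear estimates or modified energies. They reach rougher data, weaker dispersion or other nonlinearities, under assumptions on the derivatives of the symbol.

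The aim of this paper is to prove the theorem of \cite{MV} with none of these tools. One argument covers both geometries and all the exponents, except for a few lines on the time of existence when $\alpha=1$. Let us describe it. Put
\[
r=\frac\alpha2,\qquad s_0=1-r .
\]
The variation of a Sobolev norm of $u$ is a trilinear integral. One integration by parts in time turns it into a quadrilinear one, which Hardy's inequality bounds at the regularity $s_0$ when $\alpha>1$. The real difficulty is the difference of two solutions $u$ and $v$. We write $u-v=W_x$, so that
\begin{equation}\label{eqW}
W_t+LW+zW_x=0,\qquad z=\tfrac12(u+v),
\end{equation}
and we estimate $W$ in $H^r$. This level has two advantages. The product $zW_x$ is controlled by $\|z\|_{H^{s_0}}\|W\|_{H^r}$, and the trilinear symbol is bounded by the resonance function itself. An integration by parts therefore leaves, in essence, the quadrilinear form $\int z\,z\,W_xW$. This form is not bounded at fixed time. But it is bounded on the region where the two smallest frequencies are comparable, and outside this region the four-wave resonance function is large. A second integration by parts closes the estimate.

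The tools have a long history. Integration by parts in time is the normal form method \cite{Sh}. It was applied twice to the periodic KdV equation by Babin, Ilyin and Titi \cite{BIT}, see also \cite{KO}. Performing it on the energy rather than on the equation is the modified energy method \cite{CKSTT,HITW}. The closest work is that of Molinet, Pilod and Vento \cite{MPV25}, for $\alpha\le1$. There, symmetrized cubic corrections are used for solutions and for differences, the latter with a low frequency weight that amounts to taking a primitive, and the quartic terms are estimated in Bourgain and Strichartz norms. Lower bounds for higher resonance functions, such as \eqref{R4} below, are used in \cite{MT,MPV25}. Our limiting argument is a variant of the Bona--Smith and frequency envelope methods \cite{BS,Tao,KT}. What we add is the observation that, for $W$ in $H^{r}$, a few pointwise inequalities between symbols are enough, endpoints included.

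\subsection{Presentation of the results}
Let $\xmin$ and $\xmax$ denote the smallest and the largest of the numbers $|\xi_j|$.

\begin{hypothesis}\label{hyp}
The symbol of $L$ is $ip$, where $p:\R\to\R$ is measurable and odd. There is $K_0\ge1$ such that
\begin{equation}\label{res}
|p(\xi_1)+p(\xi_2)+p(\xi_3)|\sim\xmin\xmax^\alpha
\end{equation}
for all real $\xi_1,\xi_2,\xi_3$ with $\xi_1+\xi_2+\xi_3=0$ and $\xmax\ge K_0$.
\end{hypothesis}

\begin{remark}
This is Hypothesis 1 of \cite{MV}. It is written there with a dilation parameter, which can be removed because the right-hand side of \eqref{res} is homogeneous. No smoothness of $p$ is assumed.
\end{remark}

\begin{theorem}\label{main}
Let $\K=\R$ or $\T$, and assume Hypothesis \ref{hyp} with $1\le\alpha\le2$. Let $s\ge s_0=1-\frac\alpha2$ with $(s,\alpha)\ne(\frac12,1)$. For $R>0$ set
\[
B_R=\{u_0\in H^s(\K):\|u_0\|_{H^{s_0}}\le R\},\qquad T=c(1+R)^{-\beta},\qquad \beta=\frac{2(\alpha+1)}{2\alpha-1},
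\]
where $c>0$ is a small constant depending only on $\alpha$ and $p$.
\begin{enumerate}
\item Every $u_0\in B_R$ is the initial value of a solution $u\in C([0,T];H^s)$ of \eqref{eq}, and $u_0\mapsto u$ is continuous from $B_R\subset H^s$ to $C([0,T];H^s)$. If $s\ge\frac\alpha2$, this holds for every $T>0$.
\item For any $T'>0$, two solutions of \eqref{eq} in $L^\infty(0,T';H^s)$ with the same initial value coincide.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{MV}, with the same time of existence. The global statement contains their Corollary 1.1, without its extra assumption on $p$. We do not discuss the dissipative limits also studied in \cite{MV}. Negative times are reached by the symmetry $u\mapsto u(-t,-x)$.
\end{remark}

\begin{remark}
For $(s,\alpha)=(\frac12,1)$, solutions are constructed in \cite{MV}, but uniqueness in $L^\infty_TH^{1/2}$ is left open there. We prove it in the appendix. For the Benjamin--Ono equation itself, the gauge transform gives much more \cite{MoP}.
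\end{remark}

Section \ref{sec2} contains the notation and four elementary lemmas. Smooth solutions are estimated in Section \ref{sec3} and differences of rough solutions in Section \ref{sec4}. Theorem \ref{main} is deduced in Section \ref{sec5}. The only result on \eqref{eq} that we quote is the classical local existence of smooth solutions.

\section{Notation, function spaces and preliminary lemmas}\label{sec2}

\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants may depend on $\alpha$, $p$ and the fixed exponents. We set $\cro\xi=1+|\xi|$. Note that $0\le s_0\le\frac12\le r\le1$ and $\beta\ge2$.

We give $\K$ the measure $dx/2\pi$ and let $d\xi$ be the Lebesgue measure if $\K=\R$, and the counting measure on $\Z$ if $\K=\T$. Then the Fourier transform in $x$ is unitary and $\wh{fg}=\wh f*\wh g$. The two cases need not be distinguished again. We denote by $P_{\le n}$ and $P_{>n}$ the sharp projections on $|\xi|\le n$ and $|\xi|>n$.

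For $k=3,4$, let $\Gamma_k=\{\xi_1+\dots+\xi_k=0\}$, with the measure $d\xi_1\cdots d\xi_{k-1}$, and let $\Omega_k=p(\xi_1)+\dots+p(\xi_k)$. On $\Gamma_k$,
\[
N_1\ge\dots\ge N_k\quad\text{are the numbers }\cro{\xi_1},\dots,\cro{\xi_k}\text{ in decreasing order.}
\]
In particular $N_1\le3N_2$. For a symbol $m\ge0$ on $\Gamma_k$ we set
\begin{align*}
\Lambda(m;f_1,\dots,f_k)&=\int_{\Gamma_k}m\prod_{j}|\wh f_j(\xi_j)|,\\
I_t(m;f_1,\dots,f_k)&=\int_{\Gamma_k}m\,\Big|\int_0^t\prod_j\wh f_j(\tau,\xi_j)\,d\tau\Big| .
\end{align*}
Both take values in $[0,\infty]$ and are additive and increasing in $m$. The absolute value in $I_t$ is taken after the time integration. So $I_t$ sees the oscillations, and yet we may replace any symbol by a larger one. Clearly
\begin{equation}\label{triv}
I_t(m;f_1,\dots,f_k)\le\int_0^t\Lambda(m;f_1(\tau),\dots,f_k(\tau))\,d\tau .
\end{equation}

\subsection{Function spaces}
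We use the norm $\|f\|_{H^\sigma}=\|\cro\xi^\sigma\wh f\|_{L^2}$ and write $L^\infty_tH^\sigma=L^\infty(0,t;H^\sigma)$. Let $\D=\partial_t+L$. By Lemma \ref{lemp} below, $L$ maps $H^\sigma$ to $H^{\sigma-\alpha-1}$. A solution of \eqref{eq} is a function $u\in L^\infty_TL^2$ such that $\D u=-\frac12\partial_x(u^2)$ in the sense of distributions.

We call $f$ \emph{admissible} if $f$ and $\D f$ belong to $L^\infty_TH^\sigma$ for some $\sigma\in\R$. Solutions are admissible, since $L^1\subset H^{-1}$. After a modification on a null set, an admissible $f$ is given by Duhamel's formula. It is then continuous in $H^\sigma$, so that its initial value is defined and any $L^\infty_TH^{\sigma'}$ bound holds at every time. Moreover, for almost every $\xi$, the function $\wh f(\cdot,\xi)$ is absolutely continuous and $\partial_t\wh f+ip\wh f=\wh{\D f}$. We set
\[
\|f\|_{E^\sigma_t}=\|f\|_{L^\infty_tH^\sigma}+\|\D f\|_{L^\infty_tH^{\sigma-\alpha}} .
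\]

\subsection{Preliminary lemmas}
The first two lemmas draw the consequences of Hypothesis \ref{hyp}.

\begin{lemma}\label{lemp}
Let $q(\xi)=p(\xi)/\xi$ and $q(0)=0$. For some $C>0$ and one choice of sign, $C\pm q(\xi)\sim\cro\xi^\alpha$.
\end{lemma}

\begin{proof}
For $\xi\ge K_0$ and $0\le h\le\xi$, \eqref{res} reads
\begin{equation}\label{incr}
|p(\xi+h)-p(\xi)-p(h)|\sim h\xi^\alpha .
\end{equation}
Being measurable, $p$ is bounded on a set $F\subset[K_0,2K_0]$ of positive measure. By Steinhaus' theorem, $F-F$ contains an interval $[0,\delta]$. So \eqref{incr} shows that $p$ is bounded on $[0,\delta]$, then step by step on bounded subsets of $[K_0,\infty)$, and then on $[0,K_0]$. For $0<h\le1$, we add the upper bounds \eqref{incr} for $\xi=K_0+jh$, $0\le j<n=\lceil1/h\rceil$, and get $n|p(h)|\lesssim1$. Hence the even function $q$ is bounded on bounded sets and, by \eqref{incr}, continuous on $[K_0,\infty)$. Taking $h=\xi$ gives $|q(2\xi)-q(\xi)|\sim\xi^\alpha$ for $\xi\ge K_0$, and the sign of this difference is constant by continuity. It remains to sum a geometric series.
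\end{proof}

\begin{lemma}\label{lemres}
Uniformly in $K\ge1$,
\begin{align}
\xmin(K+\xmax)^\alpha&\lesssim K^{\alpha+1}+|\Omega_3| &&\text{on }\Gamma_3,\label{R3}\\
N_3&\lesssim N_4+N_1^{-\alpha}|\Omega_4| &&\text{on }\Gamma_4.\label{R4}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{R3} is trivial if $\xmax\le K_0K$, and follows from \eqref{res} otherwise. For \eqref{R4} we may assume $|\xi_1|\ge\dots\ge|\xi_4|$ and $|\xi_3|\ge K_0+2|\xi_4|$. Then $|\xi_1+\xi_4|\ge|\xi_1|/2$. Since $p$ is odd,
\[
\Omega_3(\xi_1+\xi_4,\xi_2,\xi_3)=\Omega_4-\Omega_3(\xi_1,\xi_4,-\xi_1-\xi_4),
\]
and \eqref{res}, applied to both triples, gives $|\xi_3||\xi_1|^\alpha\lesssim|\Omega_4|+|\xi_4||\xi_1|^\alpha$.
\end{proof}

Our estimates at fixed time all come from the Cauchy--Schwarz inequality in $\xi_1$, which gives, for $g\ge0$,
\begin{equation}\label{CS}
\int_{\Gamma_k}g(\xi_3,\dots,\xi_k)\prod_j|\wh f_j(\xi_j)|\le\|f_1\|_{L^2}\|f_2\|_{L^2}\int g\prod_{j\ge3}|\wh f_j(\xi_j)|\,d\xi_j ,
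\end{equation}
and from Hardy's inequality: for $0\le\theta<\frac12$,
\begin{equation}\label{hardy}
\iint_{|\eta|\le|\xi|}\cro\xi^{\theta-1}\cro\eta^{-\theta}|\wh f(\xi)||\wh g(\eta)|\,d\xi\,d\eta\lesssim\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
The latter is Schur's test with the function $\cro\cdot^{-1/2}$.

\begin{lemma}\label{lemfix}
For $\gamma>\frac12$,
\begin{equation}\label{fix}
\Lambda(N_3^{-\gamma};f_1,f_2,f_3)\lesssim\prod_j\|f_j\|_{L^2},\qquad
\Lambda(N_3^{-1};f_1,\dots,f_4)\lesssim\prod_j\|f_j\|_{L^2}.
\end{equation}
If $\sigma_1+\sigma_2+\sigma_3>\frac12$ and $\sigma_i+\sigma_j\ge0$ for $i\ne j$, then
\begin{equation}\label{prod}
\|fg\|_{H^{-\sigma_3}}\lesssim\|f\|_{H^{\sigma_1}}\|g\|_{H^{\sigma_2}}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove \eqref{fix} on the region $|\xi_1|\ge\dots\ge|\xi_k|$. There we apply \eqref{CS}, and then the Cauchy--Schwarz inequality if $k=3$, or \eqref{hardy} with $\theta=0$ if $k=4$. Since $N_1\sim N_2$, we have $\prod_j\cro{\xi_j}^{-\sigma_j}\lesssim N_3^{-\sigma_1-\sigma_2-\sigma_3}$ on $\Gamma_3$, and \eqref{prod} follows by duality.
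\end{proof}

The last lemma is the integration by parts in time.

\begin{lemma}\label{lemibp}
Let $m\ge0$ and let the $f_j$ be admissible. Then
\begin{multline}\label{ibp}
I_t(|\Omega_k|m;f_1,\dots,f_k)\le\sum_{\tau\in\{0,t\}}\Lambda(m;f_1(\tau),\dots,f_k(\tau))\\
+\sum_{j=1}^kI_t(m;f_1,\dots,\D f_j,\dots,f_k).
\end{multline}
If $k=3$ and $g,h\in L^\infty_tL^2$, then, with $\widetilde m(\xi_1,\dots,\xi_4)=m(\xi_1+\xi_2,\xi_3,\xi_4)$,
\begin{equation}\label{expand}
I_t(m;gh,f_2,f_3)\le I_t(\widetilde m;g,h,f_2,f_3).
\end{equation}
The same holds for a product in either of the other two arguments.
\end{lemma}

\begin{proof}
At almost every point of $\Gamma_k$,
\[
i\Omega_k\prod_j\wh f_j=-\partial_\tau\prod_j\wh f_j+\sum_j\wh{\D f_j}\prod_{l\ne j}\wh f_l .
\]
We integrate over $[0,t]$, take absolute values, multiply by $m$ and integrate over $\Gamma_k$. This is \eqref{ibp}. For \eqref{expand}, the convolution $\wh g*\wh h$ converges absolutely, with a bound uniform in time. So it can be exchanged with the time integral at almost every point of $\Gamma_3$.
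\end{proof}

\section{A priori estimates}\label{sec3}

We recall the classical theory \cite{Kato,ABFS}. For $u_0\in H^\infty=\bigcap_\sigma H^\sigma$, equation \eqref{eq} has a unique maximal solution $u\in C([0,T^*);H^\infty)$, and $\|u(t)\|_{H^2}$ is unbounded if $T^*<\infty$. The form of $L$ plays no role here. Indeed, the solutions of the ordinary differential equations $\D u+P_{\le n}(uu_x)=0$, $u(0)=P_{\le n}u_0$, obey the usual inequalities $\frac d{dt}\|\partial_x^ku\|_{L^2}^2\lesssim_k\|u\|_{H^2}\|u\|_{H^k}^2$, and converge in $L^2$ on a time interval depending only on $\|u_0\|_{H^2}$. In this section $u$ is such a smooth solution.

For an even function $a$ of polynomial growth, the equation and a symmetrization give
\begin{equation}\label{energy}
\frac d{dt}\int a|\wh u|^2d\xi=\frac i3\int_{\Gamma_3}\Big(\sum_j\xi_ja(\xi_j)\Big)\prod_j\wh u(\xi_j).
\end{equation}
The choice $a=1$ shows that $\|u\|_{L^2}$ is conserved. Since $\int u^2\D u=0$, we have $\frac d{dt}\int u^3=-i\int_{\Gamma_3}\Omega_3\prod_j\wh u(\xi_j)$. So the choice $a=q$ shows that $\int q|\wh u|^2d\xi+\frac13\int u^3$ is conserved. By \eqref{prod} and interpolation,
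$|\int u^3|\lesssim\|u\|_{H^{1/4}}^3\le\|u\|_{L^2}^{3/2}\|u\|_{H^r}^{3/2}$. Lemma \ref{lemp} therefore gives
\begin{equation}\label{ham}
\sup_{t<T^*}\|u(t)\|_{H^r}\le C(\|u_0\|_{H^r}),
\end{equation}
with an increasing function $C(\cdot)$.

We call \emph{$\mu$-weight} an even, positive, locally Lipschitz function $a$ such that $0\le\xi a'(\xi)\le\mu a(\xi)$ almost everywhere. It is nondecreasing in $|\xi|$, and $a(\lambda\xi)\le\lambda^\mu a(\xi)$ for $\lambda\ge1$. We set
\[
\|f\|_a^2=\int a|\wh f|^2d\xi,\qquad Q(f)=\iint_{|\eta|\le|\xi|}\cro\xi^{1-\alpha}|\wh f(\xi)||\wh f(\eta)|\,d\xi\,d\eta .
\]

\begin{proposition}\label{propa}
For every $\mu$-weight $a$ and $0\le t<T^*$,
\begin{equation}\label{apriori}
\|u(t)\|_a^2\le3\|u_0\|_a^2\exp\Big(C_\mu\int_0^t\big[(1+\|u_0\|_{L^2})^\beta+Q(u(\tau))\big]d\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
Constants depend on $\mu$, but not otherwise on $a$. The function $\xi a(\xi)$ is odd, and its derivative is at most $(1+\mu)a$. Pairing the two largest frequencies and using \eqref{R3}, we get on $\Gamma_3$, for any $K\ge1$,
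\[
\Big|\sum_j\xi_ja(\xi_j)\Big|\lesssim\xmin\,a(\xmax)\lesssim(K^{\alpha+1}+|\Omega_3|)\,b,\qquad b=\frac{a(\xmax)}{(K+\xmax)^\alpha}.
\]
We integrate \eqref{energy} and apply \eqref{triv} and \eqref{ibp}. Writing $B(\tau)=\Lambda(b;u(\tau),u(\tau),u(\tau))$, we find
\[
\|u(t)\|_a^2-\|u_0\|_a^2\lesssim B(0)+B(t)+K^{\alpha+1}\int_0^tB\,d\tau+I_t(b;\D u,u,u).
\]
On the region $|\xi_1|\ge\dots\ge|\xi_k|$ of $\Gamma_k$ we have $a(\xmax)\lesssim a(\xi_1)^{1/2}a(\xi_2)^{1/2}$. Hence, by symmetry and \eqref{CS},
\[
B\lesssim\|u\|_a^2\int(K+|\xi|)^{-\alpha}|\wh u|\,d\xi\lesssim K^{\frac12-\alpha}\|u_0\|_{L^2}\|u\|_a^2 .
\]
Next, $\D u=-\frac12\partial_x(u^2)$, so that \eqref{expand} gives $I_t(b;\D u,u,u)\le I_t(m;u,u,u,u)$ with
\[
m=a(\rho)\cro\rho^{1-\alpha},\qquad\rho=\max(|\xi_1+\xi_2|,|\xi_3|,|\xi_4|).
\]
The larger of any two frequencies is at least the third largest of the four. Thus $\cro\rho\ge N_3$. Also $\rho\le2\xmax$, and so $m\lesssim a(\xmax)N_3^{1-\alpha}$ on $\Gamma_4$. By \eqref{triv}, symmetry and \eqref{CS},
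\[
I_t(b;\D u,u,u)\lesssim\int_0^tQ(u)\|u\|_a^2\,d\tau .
\]
Altogether, with $\delta=K^{\frac12-\alpha}\|u_0\|_{L^2}$,
\[
\|u(t)\|_a^2\le\|u_0\|_a^2+C\delta\big(\|u_0\|_a^2+\|u(t)\|_a^2\big)+C\int_0^t\big(K^{\alpha+1}\delta+Q(u)\big)\|u\|_a^2\,d\tau .
\]
We choose $K=(1+2C\|u_0\|_{L^2})^{2/(2\alpha-1)}$. Then $C\delta\le\frac12$ and $K^{\alpha+1}\lesssim(1+\|u_0\|_{L^2})^\beta$, and Gronwall's lemma gives \eqref{apriori}.
\end{proof}

\begin{proposition}\label{propT}
Let $s$, $R$ and $T$ be as in Theorem \ref{main}, with $T>0$ arbitrary if $s\ge r$. If $u_0\in B_R\cap H^\infty$, then $T^*>T$ and, for every $\mu$-weight $a$,
\begin{equation}\label{weighted}
\sup_{0\le t\le T}\|u(t)\|_a\le C\|u_0\|_a ,
\end{equation}
where $C$ depends only on $\mu$, $T$ and an upper bound for $\|u_0\|_{H^s}$.
\end{proposition}

\begin{proof}
It suffices to bound $Q(u(t))$ for $t<\min(T,T^*)$. Indeed \eqref{apriori} with $a=\cro\xi^4$ then gives $T^*>T$, and \eqref{apriori} gives \eqref{weighted}.

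\emph{The case $\alpha>1$.} Here $s_0<\frac12$ and $1-\alpha=2s_0-1$, so \eqref{hardy} with $\theta=s_0$ gives $Q(u)\lesssim\|u\|_{H^{s_0}}^2$. If $s\ge r$, we conclude by \eqref{ham}. In general, as long as $\|u\|_{H^{s_0}}\le2R$, estimate \eqref{apriori} with $a=\cro\xi^{2s_0}$ yields
\[
\|u(t)\|_{H^{s_0}}^2\le3R^2e^{Ct(1+R)^\beta},
\]
because $\beta\ge2$. The right-hand side is less than $4R^2$ for $t\le c(1+R)^{-\beta}$ if $c$ is small. By continuity, $\|u\|_{H^{s_0}}\le2R$ up to that time.

\emph{The case $\alpha=1$.} Here $s>r=\frac12$, and we argue as Brezis and Gallouet \cite{BG}. For $M\ge1$, splitting at $|\xi|=M$ gives
\[
Q(u)\le\|\wh u\|_{L^1}^2\lesssim(1+\log M)\|u\|_{H^{1/2}}^2+M^{1-2s}\|u\|_{H^s}^2 .
\]
Let $y=\log(e+\|u\|_{H^s}^2)$ and choose $M^{2s-1}=e^y$. By \eqref{ham}, $Q(u)\le Cy$. Then \eqref{apriori} with $a=\cro\xi^{2s}$ implies $y(t)\le y(0)+\log3+C\int_0^ty\,d\tau$. So $y$ and $Q(u)$ are bounded on bounded time intervals.
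\end{proof}

\section{Estimates on the difference of two solutions}\label{sec4}

Let $u,v\in L^\infty_TH^{s_0}$ be two solutions of \eqref{eq}, with no further regularity. Assume that $u(0)-v(0)=\partial_xW_0$ for some real $W_0\in L^2$. We set $z=\frac12(u+v)$ and
\[
W(t)=e^{-tL}W_0-\int_0^te^{-(t-\tau)L}\big(z(u-v)\big)(\tau)\,d\tau .
\]
Then $W$ is real and belongs to $L^\infty_TH^{-1}$. Since $\D(u-v)=-\partial_x(z(u-v))$, we have $W_x=u-v$. Thus $W\in L^\infty_TH^{1+s_0}$, and $W$ solves \eqref{eqW}. In particular
\[
Y(t)=\|W(t)\|_{H^r}^2
\]
is bounded. Given $K\ge1$, we use on $\Gamma_3$ and on $\Gamma_4$ the symbol
\[
\chi=\min(1,N_1/K),
\]
whose only role is to make the boundary terms small. The next two lemmas are the two integrations by parts.

\begin{lemma}\label{lemcubic}
For $K\ge1$ and $0\le t\le\min(1,T)$,
\begin{equation}\label{cubic}
Y(t)\lesssim Y(0)+K^{-\frac14}Y(t)+K^3\int_0^tY\,d\tau+\sum_{f\in\{u,v,z\}}I_t(\chi|\xi_3|;f,f,W,W),
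\end{equation}
with a constant depending only on a bound for $u$ and $v$ in $L^\infty_TH^{s_0}$.
\end{lemma}

\begin{proof}
By \eqref{prod} with exponents $(s_0,-s_0,1)$, we have $\|zW_x\|_{H^{-1}}\lesssim\|W\|_{H^r}$. Hence $\|W(t)\|_{H^{-1}}^2\lesssim Y(0)+\int_0^tY\,d\tau$, and it remains to bound $\int|\xi|^\alpha|\wh W(t)|^2d\xi$.

Let $a_n(\xi)=\min(|\xi|,n)^\alpha$. From \eqref{eqW}, after symmetrizing in $\xi_2$ and $\xi_3$,
\[
\Big[\int a_n|\wh W|^2d\xi\Big]_0^t=-i\int_0^t\!\int_{\Gamma_3}m_n\,\wh z(\xi_1)\wh W(\xi_2)\wh W(\xi_3),\qquad m_n=\xi_2a_n(\xi_3)+\xi_3a_n(\xi_2).
\]
The integrals converge absolutely before the symmetrization, because $a_n$ is bounded, $\wh z$ and $\xi\wh W$ are bounded in $L^2$, and $\wh W$ is bounded in $L^1$. As $\alpha\ge1$,
\[
|m_n|\le|\xi_2||\xi_3|^\alpha+|\xi_3||\xi_2|^\alpha\le2\min(|\xi_2|,|\xi_3|)\,\xmax^\alpha .
\]
Writing $m_n=-\xi_1a_n(\xi_3)+\xi_3(a_n(\xi_2)-a_n(-\xi_3))$, we also see that $|m_n|\le(1+\alpha)|\xi_1|\,\xmax^\alpha$. With \eqref{R3}, this gives, uniformly in $n$,
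\[
|m_n|\le3\xmin\xmax^\alpha\lesssim(K^3+|\Omega_3|)\chi .
\]
We let $n\to\infty$ by monotone convergence and apply \eqref{triv} and \eqref{ibp}. With $B(\tau)=\Lambda(\chi;z(\tau),W(\tau),W(\tau))$, we obtain
\begin{multline*}
\int|\xi|^\alpha|\wh W(t)|^2d\xi\lesssim Y(0)+B(0)+B(t)+K^3\int_0^tB\,d\tau\\
+I_t(\chi;\D z,W,W)+I_t(\chi;z,\D W,W).
\end{multline*}
On $\Gamma_3$ we have $\cro{\xi_2}\cro{\xi_3}\gtrsim N_1N_3$, so that
\[
\chi\le(N_1/K)^{\frac14}\lesssim K^{-\frac14}N_3^{-\frac34}\cro{\xi_2}^{\frac12}\cro{\xi_3}^{\frac12}.
\]
By \eqref{fix}, $B\lesssim K^{-1/4}\|z\|_{L^2}Y$. Finally we insert $\D z=-\frac14\partial_x(u^2+v^2)$ and $\D W=-zW_x$, and use \eqref{expand}. Adding two frequencies at most doubles $\chi$. So the last two terms are bounded by a multiple of
\[
\sum_{f\in\{u,v\}}I_t(\chi|\xi_3+\xi_4|;f,f,W,W)+I_t(\chi|\xi_3|;z,z,W,W),
\]
and \eqref{cubic} follows by the symmetry in $\xi_3$ and $\xi_4$.
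\end{proof}

\begin{lemma}\label{lemquartic}
For $K\ge1$ and $t>0$,
\[
I_t(\chi|\xi_3|;f_1,f_2,f_3,f_4)\lesssim(K^{-1}+t)\,\|f_1\|_{E^{s_0}_t}\|f_2\|_{E^{s_0}_t}\|f_3\|_{E^r_t}\|f_4\|_{E^r_t}.
\]
\end{lemma}

\begin{proof}
On $\Gamma_4$, one of the numbers $\cro{\xi_1},\cro{\xi_2},\cro{\xi_4}$ is at least $\cro{\xi_3}/3$, and the other two are at least $N_4$. Since $0\le s_0\le r$ and $s_0+r=1$,
\[
\cro{\xi_1}^{s_0}\cro{\xi_2}^{s_0}\cro{\xi_3}^r\cro{\xi_4}^r\gtrsim\big(\cro{\xi_3}N_4^2\big)^{s_0}N_4^{r-s_0}\cro{\xi_3}^r=\cro{\xi_3}N_4 .
\]
Fourier multipliers commute with $\D$, so it is enough to prove that
\[
I_t(\chi N_4^{-1};g_1,\dots,g_4)\lesssim(K^{-1}+t)\prod_j\|g_j\|_{E^0_t}.
\]
Dividing \eqref{R4} by $N_3N_4$, we get
\[
\chi N_4^{-1}\lesssim N_3^{-1}+|\Omega_4|\,b,\qquad b=\chi N_1^{-\alpha}N_3^{-1}.
\]
By \eqref{triv} and \eqref{fix}, the symbol $N_3^{-1}$ contributes at most $Ct\prod_j\|g_j\|_{E^0_t}$. To $|\Omega_4|b$ we apply \eqref{ibp}, and we use \eqref{fix} again for each resulting term. As $b\le K^{-1}N_3^{-1}$, the boundary terms are at most $CK^{-1}\prod_j\|g_j\|_{E^0_t}$. As $b\le\cro{\xi_j}^{-\alpha}N_3^{-1}$, the term containing $\D g_j$ is at most $Ct\|\D g_j\|_{L^\infty_tH^{-\alpha}}\prod_{l\ne j}\|g_l\|_{L^\infty_tL^2}$.
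\end{proof}

\begin{proposition}\label{propdiff}
Let $s\ge s_0$ with $(s,\alpha)\ne(\frac12,1)$. If $u$ and $v$ have norm at most $A$ in $L^\infty_TH^s$, then
\begin{equation}\label{lip}
\|u-v\|_{L^\infty_TH^{-s_0}}\le\|W\|_{L^\infty_TH^r}\le C(A,T)\|W_0\|_{H^r}.
\end{equation}
\end{proposition}

\begin{proof}
The assumption on $(s,\alpha)$ ensures that $s+\alpha-1>\frac12$. So \eqref{prod}, with exponents $(s,\sigma,\alpha-1-\sigma)$, gives
\[
\|fg\|_{H^{\sigma+1-\alpha}}\lesssim\|f\|_{H^s}\|g\|_{H^\sigma},\qquad\sigma=\pm s_0 .
\]
Let constants depend on $A$. The case $\sigma=s_0$ shows that $u$, $v$ and $z$ are bounded in $E^{s_0}_t$. The case $\sigma=-s_0=r-1$ shows that $\|zW_x\|_{H^{r-\alpha}}\lesssim\|W\|_{H^r}$, that is,
\[
\|W\|_{E^r_t}^2\lesssim Y^*(t):=\sup_{0\le\tau\le t}Y(\tau)<\infty .
\]
Lemmas \ref{lemcubic} and \ref{lemquartic} now give, for $t\le\min(1,T)$,
\[
Y^*(t)\lesssim Y(0)+(K^{-\frac14}+K^3t)\,Y^*(t).
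\]
We choose $K$ large and then $t$ small, both depending only on $A$, and obtain $Y^*(t)\lesssim Y(0)$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\section{Unconditional well-posedness}\label{sec5}

We now prove Theorem \ref{main}. Part (2) is Proposition \ref{propdiff} with $W_0=0$.

For part (1), let $\varphi\in B_R$ and $n\ge1$. By Proposition \ref{propT}, the smooth solution $S_n\varphi$ with initial value $P_{\le n}\varphi$ exists on $[0,T]$. Fix a set $\mathcal C\subset B_R$ that is compact in $H^s$, and let constants depend on $\mathcal C$ and $T$. By \eqref{weighted}, the $S_n\varphi$ are bounded in $L^\infty_TH^s$, uniformly in $n$ and $\varphi\in\mathcal C$.

Each $S_n$ is continuous from $\mathcal C$ to $C([0,T];H^s)$. Indeed, for fixed $n$, \eqref{weighted} bounds $S_n\mathcal C$ in $L^\infty_TH^{s+2}$. The inequality $\frac d{dt}\|u-v\|_{L^2}^2\le\|z_x\|_{L^\infty}\|u-v\|_{L^2}^2$ for smooth solutions then gives continuity with values in $C([0,T];L^2)$, and we interpolate.

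We claim that $S_n$ converges uniformly on $\mathcal C$. For $M\ge1$, the function
\[
a_M(\xi)=\cro\xi^{2s}\min(1,\cro\xi/M)
\]
is a $(2s+1)$-weight, and $\|f\|_{H^s}\le M^{s+s_0}\|f\|_{H^{-s_0}}+\|f\|_{a_M}$. For $n'\ge n$, the function $(P_{\le n'}-P_{\le n})\varphi$ has no frequency in $[-1,1]$. It therefore has a primitive $W_0$ with $\|W_0\|_{H^r}\lesssim\|P_{>n}\varphi\|_{L^2}$. By \eqref{lip} and \eqref{weighted},
\[
\|S_{n'}\varphi-S_n\varphi\|_{L^\infty_TH^s}\lesssim M^{s+s_0}\|P_{>n}\varphi\|_{L^2}+\|\varphi\|_{a_M}.
\]
The seminorms $\|\varphi\|_{a_M}$ and $\|P_{>n}\varphi\|_{L^2}$ are dominated by $\|\varphi\|_{H^s}$ and tend to zero for each $\varphi$ as $M,n\to\infty$. So they tend to zero uniformly on $\mathcal C$. Choosing first $M$ and then $n$ proves the claim.

The limit $S\varphi\in C([0,T];H^s)$ has initial value $\varphi$. It solves \eqref{eq}, because convergence in $C([0,T];L^2)$ allows us to pass to the limit in $u^2$. Finally $S$ is continuous on every compact subset of $B_R$, in particular along every convergent sequence, and hence on $B_R$. Theorem \ref{main} is proved.\qed

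\appendix
\section{The case $\alpha=1$ and $s=1/2$}

This appendix is not needed for Theorem \ref{main}. In the limit case we replace the second integration by parts by Yudovich's argument \cite{Yu}.

\begin{proposition}
Assume Hypothesis \ref{hyp} with $\alpha=1$. Two solutions of \eqref{eq} in $L^\infty_TH^{1/2}(\K)$ with the same initial value coincide.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec4}, with $r=s_0=\frac12$ and $W_0=0$, and we may assume $T\le1$. Constants depend on the norms of $u$ and $v$ in $L^\infty_TH^{1/2}$, which also bound $W$ in $L^\infty_TH^{3/2}$. They do not depend on the parameter $\varepsilon\in(0,\frac12)$.

On $\Gamma_4$ we have $N_1\sim N_2$ and $N_3N_4\le\max(\cro{\xi_3},\cro{\xi_4})^2$. Hence
\[
|\xi_3|\le N_1\lesssim(N_3N_4)^{-\frac12-\varepsilon}\big(\cro{\xi_3}^{2\varepsilon}+\cro{\xi_4}^{2\varepsilon}\big)\prod_j\cro{\xi_j}^{\frac12}.
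\]
Since $\int\cro\xi^{-1-2\varepsilon}d\xi\lesssim\varepsilon^{-1}$, \eqref{CS} and interpolation give, for $f\in\{u,v,z\}$,
\[
\Lambda(|\xi_3|;f,f,W,W)\lesssim\varepsilon^{-1}\|W\|_{H^{1/2}}\|W\|_{H^{1/2+2\varepsilon}}\lesssim\varepsilon^{-1}Y^{1-\varepsilon}.
\]
We insert this in \eqref{cubic} with a fixed large $K$. As $Y$ is bounded,
\[
Y(t)\le G(t):=\delta+C\varepsilon^{-1}\int_0^tY^{1-\varepsilon}d\tau\qquad\text{for every }\delta>0 .
\]
Then $(G^\varepsilon)'\le C$, and letting $\delta\to0$ gives $Y(t)\le(Ct)^{1/\varepsilon}$. Letting $\varepsilon\to0$, we find $Y(t)=0$ for $t<1/C$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, \emph{Nonlocal models for nonlinear, dispersive waves}, Phys. D \textbf{40} (1989), 360--392.

\bibitem{BIT} A. V. Babin, A. A. Ilyin and E. S. Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

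\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{Guo} Z. Guo, \emph{Local well-posedness for dispersion generalized Benjamin--Ono equations in Sobolev spaces}, J. Differential Equations \textbf{252} (2012), 2053--2084.

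\bibitem{HIKK} S. Herr, A. D. Ionescu, C. E. Kenig and H. Koch, \emph{A para-differential renormalization technique for nonlinear dispersive equations}, Comm. Partial Differential Equations \textbf{35} (2010), 1827--1875.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3407--3412.

\bibitem{Kato} T. Kato, \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, Lecture Notes in Math. \textbf{448}, Springer, 1975, 25--70.

\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), 1449--1464.

\bibitem{KO} S. Kwon and T. Oh, \emph{On unconditional well-posedness of modified KdV}, Int. Math. Res. Not. (2012), 3509--3534.

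\bibitem{MPV18} L. Molinet, D. Pilod and S. Vento, \emph{On well-posedness for some dispersive perturbations of Burgers' equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1719--1756.

\bibitem{MPV25} L. Molinet, D. Pilod and S. Vento, \emph{Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation}, arXiv:2506.17801.

\bibitem{MST} L. Molinet, J.-C. Saut and N. Tzvetkov, \emph{Ill-posedness issues for the Benjamin--Ono and related equations}, SIAM J. Math. Anal. \textbf{33} (2001), 982--988.

\bibitem{MT} L. Molinet and T. Tanaka, \emph{Unconditional well-posedness for some nonlinear periodic one-dimensional dispersive equations}, arXiv:2105.08731.

\bibitem{MV} L. Molinet and S. Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE \textbf{8} (2015), 1455--1495. Statement numbers refer to arXiv:1409.4525 (September 2014).

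\bibitem{MZ} L. Molinet and W. Zhu, \emph{$L^2(\R)$-unconditional well-posedness for low dispersion fractional KdV equations}, arXiv:2604.20405.

\bibitem{MoP} R. Mo\c{s}incat and D. Pilod, \emph{Unconditional uniqueness for the Benjamin--Ono equation}, Pure Appl. Anal. \textbf{5} (2023), 285--322.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Tao} T. Tao, \emph{Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$}, J. Hyperbolic Differ. Equ. \textbf{1} (2004), 27--49.

\bibitem{Yu} V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

\bibitem{Zhou} Y. Zhou, \emph{Uniqueness of weak solution of the KdV equation}, Int. Math. Res. Not. (1997), 271--283.

\end{thebibliography}
\end{document}
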